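\documentclass[aps,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{An inverse approach to Einstein's equations for viscous, heat-conducting fluids without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the metric of a spacetime filled with a viscous, heat-conducting (Landau--Lifshitz) fluid generically determines that fluid completely. No symmetry is assumed and no constitutive function is prescribed. The flow, the equation of state, the particle density, the temperature, both viscosities and the thermal conductivity are recovered locally, up to two units and the zero of entropy. Under the same generic conditions we give explicit necessary and sufficient conditions for a metric to have such a source. Genericity is proved for analytic solutions. We also count the decompositions of the stress into anisotropic pressure and shear viscosity. There are at most three unless stress and shear share an axis of symmetry, so the degeneracy known for type $B_1$ warped products is exceptional. Examples are given.
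\end{abstract}

\maketitle

\section{Introduction}

Einstein's equations are normally read from right to left: the matter is specified, with its equation of state and transport coefficients, and the metric is sought. The opposite reading goes back to Rainich \cite{rainich}. For a dissipative fluid it raises two questions. Is a given spacetime $(\mathcal{M},\mathbf{g})$ generated by such a fluid? If so, how much of the fluid is fixed by $\mathbf{g}$?

Ishak and Lake \cite{il} studied these questions in type $B_1$ warped products. They obtained the flow from a zero flux condition, and found that the split of the stress into anisotropic pressure and shear viscosity contains a free function. Later work in the same class treats energy flux without anisotropic stress \cite{ri} and the relation between stress and shear \cite{cn}. Without symmetry, the algebra of the energy-momentum tensor is well understood \cite{algebra}, and so is the perfect fluid. Krongos and Torre \cite{kt} characterize perfect fluid metrics in any dimension. Coll and Ferrando \cite{cf} decide when a perfect fluid admits a thermodynamics, and with S\'aez \cite{cfs} they show that this thermodynamics generically contains two arbitrary functions. We know of no corresponding theory for dissipative fluids.

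Such a theory is given here. Dissipation removes the arbitrary functions, and generically only three constants remain. The device of testing for functions of state by wedge products is taken from \cite{cf}.

Sections II and III give the flow in an arbitrary spacetime, using standard linear algebra. Section IV contains the new results, the main ones being Results 3 and 5. Section V has examples and section VI a summary. The proof of genericity is in the appendix. The metric is smooth and four-dimensional, with signature $(-+++)$, and $G_{\alpha\beta}=8\pi T_{\alpha\beta}$. Any cosmological constant is absorbed in the density and pressure. All statements are local.

\section{Zero Flux}

Write $E^{\alpha}_{\beta}\equiv-G^{\alpha}_{\beta}/8\pi$. A future-directed unit timelike vector $u^\alpha$ sees no energy flux if
\begin{equation}
E^{\alpha}_{\beta}u^{\beta}=\rho u^{\alpha}. \label{flux}
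\end{equation}
We call such a vector a flow. Its orthogonal space is positive definite and invariant under $E$, so $E$ is diagonalizable there with real eigenvalues $-P_1,-P_2,-P_3$.

If some $\rho+P_i$ vanishes, every boost of $u$ along the corresponding eigenvector is another flow. Otherwise $\rho$ is a simple eigenvalue. Two timelike eigenvectors cannot be orthogonal and so have the same eigenvalue. Hence the flow exists and is unique exactly when $E$ has a simple eigenvalue with a timelike eigenvector.

\section{$u^{\alpha}$ in an Arbitrary Representation}

Let
\begin{equation}
Q(\lambda)=\det(\lambda-E)=\lambda^4+e_1\lambda^3+e_2\lambda^2+e_3\lambda+e_4 .
\end{equation}
The adjugate of $\lambda-E$ is
\begin{align}
\mathcal{A}(\lambda)={}&E^3+(\lambda+e_1)E^2+(\lambda^2+e_1\lambda+e_2)E\nonumber\\
&+\lambda^3+e_1\lambda^2+e_2\lambda+e_3 .
\end{align}
Choose any future-directed timelike $\xi^\alpha$ and put
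\begin{equation}
\Phi(\lambda)=Q'(\lambda)\,\xi_\alpha\mathcal{A}^{\alpha}_{\beta}(\lambda)\xi^\beta .
\end{equation}
At a multiple root of $Q$ we have $\Phi=0$. At a simple real root with eigenvector $v$, the range $v^\perp$ of $\lambda-E$ is complementary to the kernel. Thus $v$ is not null, $\mathcal{A}^\alpha_\beta=Q'v^\alpha v_\beta/(v\cdot v)$, and $\Phi=Q'^2(v\cdot\xi)^2/(v\cdot v)$. This is negative exactly when $v$ is timelike.

\result{1}{A unique flow exists at a point if and only if $Q$ has a real root $\rho$ with $\Phi(\rho)<0$. It is then smooth nearby, and}
\begin{equation}
u^\alpha=\operatorname{sign}(Q'(\rho))\,\frac{\mathcal{A}^{\alpha}_{\beta}(\rho)\xi^\beta}{\sqrt{-\Phi(\rho)}} . \label{u}
\end{equation}

Smoothness holds because a simple root depends smoothly on the coefficients. Equation (\ref{u}) is a spectral projection of the kind used in \cite{algebra}, and it needs no choice of coordinates. From now on the flow is assumed to exist and be unique.

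\section{Phenomenology}

\subsection{Decomposition}

Let $h_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$, and let $\theta$ and $\sigma_{\alpha\beta}$ be the expansion and shear of the flow. For a scalar $f$ write
\begin{equation}
\dot f=u^\alpha\nabla_\alpha f,\quad D^\alpha f=h^{\alpha\beta}\nabla_\beta f,\quad
\mathcal{L}f=\nabla_\alpha D^\alpha f .
\end{equation}
The mean pressure $P$ and the spatial trace-free stress $\Pi_{\alpha\beta}$ are defined by
\begin{equation}
G_{\alpha\beta}/8\pi=\rho u_\alpha u_\beta+Ph_{\alpha\beta}+\Pi_{\alpha\beta}. \label{split}
\end{equation}
All of these quantities are computed from the metric. We assume $\sigma_{\alpha\beta}\neq0$ and write $|\sigma|^2=\sigma_{\alpha\beta}\sigma^{\alpha\beta}$.

The source considered in \cite{il} has pressure $p_1$ along a unit spatial vector $m^\alpha$, pressure $p_2$ across it, and a shear viscosity $\eta$. This means $3P=p_1+2p_2$ and
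\begin{equation}
Y\equiv\Pi+2\eta\sigma=(p_1-p_2)\left(m\otimes m-\tfrac13h\right). \label{axial}
\end{equation}
In a general spacetime $m$ is one of the unknowns. Equation (\ref{axial}) says that $Y$ has a repeated eigenvalue on $u^\perp$, or
\begin{equation}
(\tr Y^2)^3=6(\tr Y^3)^2 . \label{disc}
\end{equation}
Each real root $\eta$ of (\ref{disc}) fixes $p_1$ and $p_2$, and also $\pm m$ if $p_1\neq p_2$. So it suffices to count these roots.

Let $j$ be the axial vector of the commutator $[\Pi,\sigma]=[Y,\sigma]$. If (\ref{axial}) holds, $j$ is a multiple of $(p_1-p_2)\,m\times\sigma m$. Then $Yj=-\frac13(p_1-p_2)j$, and so
\begin{equation}
j\times\Pi j+2\eta r=0,\qquad r\equiv j\times\sigma j . \label{jr}
\end{equation}

\subsubsection{$r\neq0$}
The only candidate is
\begin{equation}
\eta=-\frac{r\cdot(j\times\Pi j)}{2\,r\cdot r}, \label{etar}
\end{equation}
and a decomposition exists if and only if it satisfies (\ref{disc}).

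\subsubsection{$r=0,\ j\neq0$}
Suppose a decomposition exists. By (\ref{jr}), $j$ is a common eigenvector of $\Pi$ and $\sigma$. For every decomposition $m\perp j$, so the eigenvalue of $Y$ on $j$ occurs again in the plane orthogonal to $j$. Restrict $Y$ to that plane and subtract this eigenvalue. The result is a singular symmetric $2\times2$ matrix $S_0+\eta S_1$.

Since $j\neq0$, the matrices $S_0$ and $S_1$ do not commute and are linearly independent. The determinant is a quadratic form of signature $(+--)$ on symmetric $2\times2$ matrices, so it vanishes on no plane. Therefore $\det(S_0+\eta S_1)$ has at most two roots.

\subsubsection{$j=0$}
Now $\Pi$ and $\sigma$ are diagonal in one frame, with entries $\Pi_i$ and $\sigma_i$. The condition is that, for some $i\neq l$,
\begin{equation}
\Pi_i-\Pi_l+2\eta(\sigma_i-\sigma_l)=0 . \label{pairs}
\end{equation}
If both differences vanish for some pair, $\eta$ is free. Otherwise there are one, two or three values.

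\result{2}{In (\ref{axial}), $\eta$ is arbitrary if and only if $\Pi$ and $\sigma$ are rotationally symmetric about a common axis. Otherwise there are at most three decompositions, at most two if $j\neq0$, and at most one if $r\neq0$.}

\subsection{Systems of Equations}

Matching the stress does not yet make the source a fluid. The coefficients must depend only on the local thermodynamic state, and particles must be conserved.

By a \emph{fluid} we mean smooth functions $p,T,s,\eta,\zeta,\kappa$ of $\rho$ and the particle density $n$. They are the equilibrium pressure, temperature, entropy per particle, shear and bulk viscosities, and thermal conductivity. We require $n,T,\eta>0$, $\zeta\geq0$ and the Gibbs relation
\begin{equation}
d\rho=\frac{w}{n}\,dn+nT\,ds,\qquad w\equiv\rho+p . \label{gibbs}
\end{equation}
The fluid is \emph{conducting} if $\kappa>0$ and $w>0$, and \emph{non-conducting} if $\kappa\equiv0$. It is \emph{non-barotropic} if $dp\wedge d\rho\neq0$. The Landau--Lifshitz equations \cite{ll} are
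\begin{gather}
T_{\alpha\beta}=\rho u_\alpha u_\beta+(p-\zeta\theta)h_{\alpha\beta}-2\eta\sigma_{\alpha\beta}, \label{LL1}\\
\nabla_\alpha\left(nu^\alpha-\kappa\,(nT/w)^2D^\alpha\psi\right)=0, \label{LL2}
\end{gather}
where $\psi\equiv w/(nT)-s$ is the chemical potential divided by $T$. Heat conduction appears here as a drift of particles relative to the energy. Zero flux therefore does not force $\kappa=0$.

Comparison of (\ref{LL1}) with (\ref{split}) gives the first condition on the metric,
\begin{equation}
\Pi_{\alpha\beta}=-2\eta\sigma_{\alpha\beta},\qquad
\eta\equiv-\frac{\Pi_{\alpha\beta}\sigma^{\alpha\beta}}{2|\sigma|^2}>0 . \label{C1}
\end{equation}
Thus two functions of state, $\rho$ and $\eta$, can be read from the metric. Call a point \emph{nondegenerate} if the flow is unique, $\sigma\neq0$ and $d\rho\wedge d\eta\neq0$ there. Near such a point
\begin{equation}
q^A=(\rho,\eta),\qquad A=1,2,
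\end{equation}
must be coordinates on the state space of any fluid source.

We call the level surfaces of $q$ \emph{fibres}, and shrink the neighbourhood so that they are connected. A scalar $f$ is a \emph{state function}, $f=f(q)$, exactly when
\begin{equation}
df\wedge d\rho\wedge d\eta=0 . \label{state}
\end{equation}
Its derivatives $\partial_Af$ are then read from $df=\partial_Af\,dq^A$.

Introduce the following objects on the state space:
\begin{gather}
a=d\ln n,\qquad \tau=d\ln T,\qquad \omega=d\rho-wa,\nonumber\\
\chi=\kappa T/w^2,\qquad k=\chi\,(dp-w\tau), \label{forms}
\end{gather}
with $k=0$ when $\kappa\equiv0$. By (\ref{gibbs}), $nT\,d\psi=dp-w\tau$. The current in (\ref{LL2}) is therefore $n(u^\alpha-k_AD^\alpha q^A)$. Given (\ref{C1}), the field equations reduce to
\begin{align}
P&=p-\zeta\theta, \label{S1}\\
\theta&=-a_A\dot q^A+k_A\mathcal{L}q^A+b_{AB}\,Dq^A\!\cdot Dq^B, \label{S2}
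\end{align}
where
\begin{equation}
b_{AB}=\partial_{(A}k_{B)}+a_{(A}k_{B)} . \label{b}
\end{equation}
Both (\ref{S1}) and (\ref{S2}) have the form
\begin{equation}
f=c_1F_1+\dots+c_NF_N . \label{lin}
\end{equation}
Here $f$ and the $F_l$ are known from the metric, while the unknown $c_l$ are constant on each fibre.

The vector fields $\epsilon^{\alpha\beta\gamma\delta}\nabla_\beta\rho\,\nabla_\gamma\eta\,\nu_\delta$, with $\nu$ arbitrary, span the tangent spaces of the fibres. A \emph{fibre derivative} is a product of such fields, the empty product included. The \emph{rank} of the list $F=(F_1,\dots,F_N)$ at a point is the dimension of the subspace of $\mathbb{R}^N$ spanned there by its fibre derivatives.

If the rank is $N$, choose fibre derivatives $\mathcal{D}_1,\dots,\mathcal{D}_N$ with $\det(\mathcal{D}_iF_l)\neq0$. They commute with multiplication by state functions, so (\ref{lin}) forces
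\begin{equation}
c=(\mathcal{D}_iF_l)^{-1}(\mathcal{D}_if). \label{cramer}
\end{equation}
We say that (\ref{lin}) \emph{passes the test} if the functions (\ref{cramer}) satisfy (\ref{state}) and (\ref{lin}). This is necessary and sufficient for (\ref{lin}) to have a solution in state functions, and that solution is unique. The test uses only differentiation and algebra.

\subsection{Conducting fluids}

Call a nondegenerate point \emph{regular} if $d\theta\wedge d\rho\wedge d\eta\neq0$, so that $(1,\theta)$ has rank 2, and if
\begin{equation}
F=\left(\dot\rho,\ \dot\eta,\ \mathcal{L}\rho,\ \mathcal{L}\eta,\ |D\rho|^2,\ D\rho\cdot D\eta,\ |D\eta|^2\right) \label{F}
\end{equation}
has rank 7. These are open conditions on the metric alone. Near a regular point, (\ref{cramer}) yields $p$ and $\zeta$ from (\ref{S1}). It yields $a_A$, $k_A$ and $b_{AB}$ from (\ref{S2}). Thus $w$ and $\omega$ are known as well.

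A particle density exists, with $(\rho,n)$ as state coordinates, exactly when
\begin{equation}
da=0,\qquad a\wedge d\rho\neq0 . \label{C2}
\end{equation}

It remains to find $T$. An entropy obeying (\ref{gibbs}) exists if and only if $\omega/(nT)$ is closed, that is, $d\omega=(a+\tau)\wedge\omega$. Since $d\omega=-dw\wedge a$ and $a\wedge\omega=a\wedge d\rho$, this reads $\tau\wedge\omega=a\wedge dp$. For $w\neq0$ it is equivalent to
\begin{equation}
(dp-w\tau)\wedge\omega=dp\wedge d\rho . \label{key}
\end{equation}
Multiplying by $\chi$ eliminates the unknown $\tau$:
\begin{equation}
k\wedge\omega=\chi\,dp\wedge d\rho . \label{kw}
\end{equation}
Two-forms on the state space can be divided. For a non-barotropic fluid we therefore have
\begin{equation}
\chi=\frac{k\wedge\omega}{dp\wedge d\rho},\qquad
\tau=\frac1w\left(dp-\frac{k}{\chi}\right), \label{chitau}
\end{equation}
and necessarily
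\begin{equation}
\chi>0,\qquad d\tau=0 . \label{C3}
\end{equation}

Conversely, suppose that all the conditions found so far hold, with $\chi$ and $\tau$ defined by (\ref{chitau}). Then $dp-w\tau=k/\chi$, so (\ref{key}) holds. We may therefore define
\begin{equation}
n=e^{\int a},\quad T=e^{\int\tau},\quad s=\int\frac{\omega}{nT},\quad \kappa=\frac{\chi w^2}{T}. \label{recon}
\end{equation}
By (\ref{C2}) these can be regarded, along with $p$, $\eta$ and $\zeta$, as functions of $(\rho,n)$. They satisfy (\ref{gibbs}) and (\ref{forms}). Equations (\ref{C1}) and (\ref{S1}) give (\ref{LL1}), and equations (\ref{S2}) and (\ref{b}) give (\ref{LL2}). This proves the following.

\result{3}{Near a regular point, a metric is generated by a conducting, non-barotropic fluid if and only if
\begin{itemize}
\item[(a)] condition (\ref{C1}) holds;
\item[(b)] (\ref{S1}) passes the test, with $\zeta\geq0$, $w>0$ and $dp\wedge d\rho\neq0$;
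\item[(c)] (\ref{S2}) passes the test, and its coefficients satisfy (\ref{b}) and (\ref{C2});
\item[(d)] the quantities (\ref{chitau}) satisfy (\ref{C3}).
\end{itemize}
The quantities $u^\alpha,\rho,p,\eta,\zeta$ are then unique. The rest of the fluid is given by (\ref{recon}). On the states that occur in the neighbourhood it is unique up to}
\begin{equation}
(n,T,s,\kappa)\to\left(C_1n,\ C_2T,\ \frac{s+C_3}{C_1C_2},\ \frac{\kappa}{C_2}\right). \label{gauge}
\end{equation}

The constants $C_1,C_2>0$ set the units of particle number and temperature, and $C_3$ sets the zero of entropy. They leave the field equations invariant, so no stronger uniqueness is possible.

The barotropic case $dp\wedge d\rho\equiv0$ is different. Suppose $k\neq0$. By (\ref{kw}) it is necessary that $k\wedge\omega=0$, and this condition replaces (d). To see that it suffices, take any positive integrating factor $1/(nT)$ of $\omega$. Then (\ref{key}) gives $dp-w\tau=c\,\omega$ for some $c$. The change $s\to f(s)$, $T\to T/f'$, with $f'>0$, adds $wf''/(nTf')$ to $c$. We can thus give $c$ the sign of $k/\omega$, which makes $\chi>0$. The temperature now contains a free function.

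\subsection{Non-conducting fluids}

Near a nondegenerate point, (\ref{C1}) is required as before. If $(1,\theta)$ has rank 2, then (\ref{S1}) must pass the test with $\zeta\geq0$. If instead $\theta$ is a state function, then (\ref{S1}) is solvable exactly when $P$ is one too, and $\zeta\geq0$ is arbitrary.

Equation (\ref{S2}) becomes
\begin{equation}
\theta=-a_A\dot q^A . \label{S3}
\end{equation}
Any solution obeying (\ref{C2}) completes the fluid. Indeed $\omega$ is then a nonvanishing one-form in two variables, and a positive integrating factor supplies $T$ and $s$. These are fixed up to $s\to f(s)$, $T\to T/f'$.

The Bianchi identities and (\ref{C1}) give
\begin{equation}
\dot\rho+(\rho+P)\theta=2\eta|\sigma|^2>0 . \label{energy}
\end{equation}
Hence $\dot\rho$ and $\theta$ never vanish together, and (\ref{S3}) has no solution where $\dot q=0$. Suppose then that $\dot q^B\neq0$ for some $B$.

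If $(\dot\rho,\dot\eta)$ has rank 2, the test applies to (\ref{S3}). If it has rank 1 throughout a neighbourhood, the ratios $v^A=\dot q^A/\dot q^B$ are state functions and (\ref{S3}) reads
\begin{equation}
v^A\partial_A\ln n=-\theta/\dot q^B . \label{transport}
\end{equation}
This is solvable exactly when the right side is a state function. The values of $n$ on a curve transverse to $v$ are then free. Where $\dot\rho\neq0$ we may use a curve of constant $\rho$ and so arrange $a\wedge d\rho\neq0$. Where $\dot\rho=0$ this inequality follows from $\theta\neq0$.

\result{4}{Near a nondegenerate point, a non-conducting source requires (\ref{C1}), the solvability of (\ref{S1}) with $\zeta\geq0$, and $\dot q\neq0$. Assume these. If $(\dot\rho,\dot\eta)$ has rank 2, a source exists if and only if (\ref{S3}) passes the test and (\ref{C2}) holds, and $n$ is then unique up to a constant factor. If the rank is 1 throughout, a source exists if and only if $\theta/\dot q^B$ is a state function, and $n$ contains a free function of one variable.}

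The ranks of $(1,\theta)$ and $(\dot\rho,\dot\eta)$ are lower semicontinuous, and hence locally constant on an open dense set. So the non-conducting problem is settled on an open dense subset of the nondegenerate points of any spacetime.

\subsection{Uniqueness of the source}

Regularity is an open condition on metrics. The field equations might nevertheless force every solution to violate it, which would make Result 3 empty. The appendix shows that they do not.

\result{5}{Fix an analytic conducting fluid and a state at which $\partial\eta/\partial n$ and $\partial\psi/\partial n$, taken at fixed $\rho$, are nonzero. Consider all analytic solutions near a point $x_0$ whose state at $x_0$ lies in a small neighbourhood of this state. They are parametrized by free analytic data. The point $x_0$ is regular unless finitely many Taylor coefficients of these data lie in the zero set of an analytic function which is not identically zero. For a non-conducting fluid with $\partial\eta/\partial n\neq0$, it is generic in the same sense that $x_0$ is nondegenerate and that $(1,\theta)$ and $(\dot\rho,\dot\eta)$ have rank 2.}

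The exceptional set is nowhere dense and has measure zero. As an instance, take the ideal gas $p=nT$, $\rho=n(m_0+c_vT)$, with $m_0,c_v>0$ and $\eta=\eta(T)$, $\eta'\neq0$. At fixed $\rho$ we have $\partial T/\partial n<0$, $\partial p/\partial n=-m_0/c_v$ and
\[
nT\frac{\partial\psi}{\partial n}=\frac{w\rho/n^2-m_0T}{c_vT}>0 .
\]
All the hypotheses hold. A generic spacetime generated by this gas, with $\kappa>0$, is therefore generated by no other fluid, apart from (\ref{gauge}).

\section{Examples}

\subsection{Warped products}

Consider $ds^2=ds^2_{\Sigma_1}+R^2ds^2_{\Sigma_2}$, with $R$ a function on the Lorentzian factor $\Sigma_1$. The flow is tangent to $\Sigma_1$. Both $\Pi$ and $\sigma$ are symmetric about the spatial direction in $\Sigma_1$ \cite{cn}. This is the exceptional case of Result 2, and it accounts for the free function found in \cite{il}.

With spherical, plane or hyperbolic symmetry, the fibres near a nondegenerate point are the group orbits. Every invariant scalar is then a state function. By Result 4, each such metric with $\eta>0$ and $\dot q\neq0$ is generated by a non-conducting fluid, and $\zeta(\rho,\eta)\geq0$ can be chosen at will. Symmetric solutions thus hide information that a generic solution reveals.

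\subsection{Bianchi type I}

Take
\begin{equation}
ds^2=-dt^2+\sum_iA_i(t)^2(dx^i)^2,
\end{equation}
with distinct $H_i=\dot A_i/A_i$ and with $u=\partial_t$ the only flow. Here $j=0$ and $R^i_i=\dot H_i+\theta H_i$ (no sum). Equation (\ref{pairs}) gives
\begin{equation}
16\pi\eta=-\theta-\frac{\dot H_i-\dot H_l}{H_i-H_l}.
\end{equation}
The $H_i$ and $\dot H_i$ are arbitrary at any one instant, so the three values are generally distinct. The bound of three in Result 2 is attained. For $A_i=t^{\nu_i}$ the values coincide, and the only decomposition has $p_1=p_2$ and $16\pi\eta=(1-\sum\nu_i)/t$.

\subsection{A viscous stress with no non-conducting fluid}

Viscous stresses arise from conformal rescalings of vacuum metrics \cite{cm}. In Minkowski space let $\ell$ be the signed proper time from the hypersurface
\begin{equation}
t=\tfrac12(\nu_1x^2+\nu_2y^2)+\tfrac16(x^3+y^3),\quad \nu_1\neq\nu_2 .
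\end{equation}
Multiply the metric by $\Omega(\ell)^2$, and put $u=\Omega^{-1}\partial_\ell$ and $H=\dot\Omega/\Omega$. The conformal transformation of the Einstein tensor gives zero flux and
\begin{gather}
8\pi\rho=2H\theta-3H^2,\qquad 8\pi\Pi_{\alpha\beta}=2H\sigma_{\alpha\beta},\nonumber\\
8\pi P=H^2-2\dot H-\tfrac43H\theta .
\end{gather}
Choose $H<0$ and $-\dot H$ large at the origin. The flow is then unique, and (\ref{C1}) holds with $\eta=-H/8\pi$.

To first order in $x$ and $y$, the principal curvatures of the hypersurface are $\nu_1+x$, $\nu_2+y$ and $0$. Hence $\ell$, $\theta$ and $|\sigma|^2$ have independent differentials at the origin, which is nondegenerate. The quantities
\begin{equation}
\theta=-\frac{\rho}{2\eta}-12\pi\eta,
\end{equation}
$\dot\eta$ and $P$ are state functions. By (\ref{energy}), $\dot\rho$ varies along the fibres, so $(\dot\rho,\dot\eta)$ has rank 2. Equation (\ref{S3}) passes the test with $a=-(\theta/\dot\eta)\,d\eta$. But
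\begin{equation}
da=\frac{d\rho\wedge d\eta}{2\eta\dot\eta}\neq0 .
\end{equation}
The stress has exactly the Navier--Stokes form, with $\eta>0$. Yet no non-conducting fluid generates this metric, whatever its equation of state.

\section{Summary}

The inverse approach of \cite{il} has been freed from the warped product assumption and carried through to the thermodynamics of the source. With the flow given by (\ref{u}), the outcome is as follows.
\begin{itemize}
\item[i.] For a shearing flow there are at most three decompositions into anisotropic pressure and shear viscosity, unless $\Pi$ and $\sigma$ share an axis of symmetry.
\item[ii.] Near a regular point, conditions (a)--(d) characterize the metrics of conducting, non-barotropic fluids. The metric fixes the equation of state and all three transport coefficients, up to (\ref{gauge}).
\item[iii.] For non-conducting fluids the problem is solved at every locally constant rank.
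\item[iv.] Regularity is generic among the analytic solutions for each fluid covered by Result 5.
\end{itemize}
We have not characterized conducting sources at points that are not regular, nor treated fluids with $\eta=\eta(\rho)$. The equations used are those of first-order hydrodynamics in the Landau frame, which are known to be acausal \cite{hl}. The corresponding problem for causal theories is not addressed here.

\appendix
\section{Proof of Result 5}

We use the Cauchy--Kovalevskaya (CK) theorem in the following form \cite{ck}. Suppose that each $\partial_t^{N_a}U_a$ is given as an analytic function of the coordinates and of those derivatives of the $U_b$ which have total order at most $N_b$ and order in $t$ less than $N_b$. Then analytic data determine a unique local analytic solution. Each Taylor coefficient of the solution is found recursively, and depends analytically on finitely many coefficients of the data.

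\subsection{Free data}

Use $(\rho,\psi)$ as coordinates on a small disc of states. Given a solution, choose an analytic spacelike hypersurface through $x_0$ which is not orthogonal to $u$. In Gaussian coordinates $(t,x,y,z)$ centred at $x_0$,
\[
ds^2=-dt^2+\gamma_{ij}dx^idx^j,\qquad u^i=v^i\neq0 .
\]
The evolution equations are
\[
R_{ij}=8\pi\left(T_{ij}-\tfrac12\gamma_{ij}T^\alpha_\alpha\right),
\]
together with $\nabla_\alpha T^{\alpha\beta}=0$ and (\ref{LL2}). They can be solved in turn for the highest time derivatives.
\begin{enumerate}
\item The $R_{ij}$ equations give $\partial_t^2\gamma_{ij}$.
\item The energy equation (\ref{energy}) gives $\partial_t\rho$.
\item The momentum equation gives $\partial_t^2v^i$. Its coefficient, acting on $u^\perp$, is up to sign
\[
\eta|Dt|^2h+(\zeta+\eta/3)\,Dt\otimes Dt .
\]
This is positive definite because $|Dt|^2=\gamma_{ij}v^iv^j>0$.
\item Equation (\ref{LL2}) gives $\partial_t^2\psi$, since $\kappa|Dt|^2>0$.
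\end{enumerate}
This is a CK system of order 1 in $\rho$ and order 2 in $\gamma$, $v$ and $\psi$.

Put $\mathcal{E}_{\alpha\beta}=G_{\alpha\beta}-8\pi T_{\alpha\beta}$. The $R_{ij}$ equations say that $\mathcal{E}_{ij}=\gamma_{ij}\mathcal{E}_{00}$. Then $\nabla^\alpha\mathcal{E}_{\alpha\beta}=0$ is a linear homogeneous CK system for $\mathcal{E}_{0\alpha}$. So it suffices to impose the constraints $\mathcal{E}_{0\alpha}=0$ at $t=0$.

There write $\gamma=\phi^4\tilde\gamma$ and $M^{ij}=K^{ij}-K^l_l\gamma^{ij}$, where $K_{ij}=\frac12\partial_t\gamma_{ij}$. The tensor $T_{\alpha\beta}$ involves only first derivatives of the metric. The Hamiltonian constraint can therefore be solved for $\partial_x^2\phi$, and the momentum constraints for $\partial_xM^{xi}$. This is a CK system in $x$.

The free data are thus
\begin{align*}
&\tilde\gamma,\ M^{yy},\ M^{yz},\ M^{zz},\ \rho,\ \psi,\ \partial_t\psi,\ v,\ \partial_tv&&\text{on } t=0,\\
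&\phi,\ \partial_x\phi,\ M^{xi}&&\text{on }\Sigma,
\end{align*}
where $\Sigma=\{t=x=0\}$. Every analytic solution arises from such data. The only restrictions at $x_0$ are that $\tilde\gamma$ and $\phi$ be positive, that $v\neq0$, and that the state lie in the disc. The Taylor coefficients up to any given order therefore range over a connected open set.

\subsection{A sufficient condition for regularity}

Let $\tilde F$ be the list (\ref{F}) with $\psi$ in place of $\eta$. For a state function $f$,
\[
\mathcal{L}f=\partial_Af\,\mathcal{L}q^A+\partial_A\partial_Bf\,Dq^A\!\cdot Dq^B .
\]
With the chain rule this shows that $F$ and $\tilde F$ are related by an invertible matrix of state functions. They have the same rank. Define
\begin{gather}
X^\alpha=\epsilon^{\alpha\beta\gamma\delta}\nabla_\beta\rho\,\nabla_\gamma\psi\,\nabla_\delta z,\nonumber\\
Z=Q'(\rho)\,|\sigma|^2\,X(\theta)\,\det\left(X^{i-1}\tilde F_l\right)_{i,l=1}^{7},
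\end{gather}
where $X^{i-1}$ denotes repeated differentiation along $X$. If $Z(x_0)\neq0$, then $x_0$ is regular. Moreover $Z(x_0)$ is an analytic function of finitely many Taylor coefficients of the free data. It remains to find one set of data for which it is nonzero.

\subsection{Construction}

Take $\tilde\gamma_{ij}=\delta_{ij}$ and $M^{yy}=M^{yz}=M^{zz}=0$. On $\Sigma$ take $\phi=1$, $\partial_x\phi=0$ and $M^{xi}=0$. Then on $\Sigma$ the metric has its Minkowski values and its first derivatives vanish. For the fluid take
\begin{gather*}
\rho=\rho_0+x\rho_1(y)+\tfrac12x^2\rho_2(y),\\
\psi=\psi_0+x\psi_1(y),\qquad \partial_t\psi=\psi_2(y),\\
v=\left(\tfrac34+\tfrac{25}{16}\varepsilon xe^y\right)\partial_x,\qquad
\partial_tv=-\tfrac{15}{16}\varepsilon e^y\partial_x .
\end{gather*}
The state is constant on $\Sigma$. All the following equations are evaluated there.

We have $u=(5\partial_t+3\partial_x)/4$. Put $m=(3\partial_t+5\partial_x)/4$, so that $\partial_x=(5m-3u)/4$, and let a prime denote the derivative along $m$. The data give $\nabla_uu=0$ and $\nabla_mu=\varepsilon e^ym$. Hence
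\begin{equation}
\theta=\varepsilon e^y,\qquad |\sigma|^2=\tfrac23\theta^2,
\end{equation}
and (\ref{energy}) becomes
\begin{equation}
\dot\rho=-w\varepsilon e^y+\left(\zeta+\tfrac43\eta\right)\varepsilon^2e^{2y}. \label{rhodot}
\end{equation}
Choose $\rho_1$, $\psi_1$ and $\psi_2$ so that
\begin{equation}
\dot\psi=e^{3y},\qquad \rho'=e^{4y},\qquad \psi'=e^{5y}.
\end{equation}
Since $D\rho=\rho'm$ and $D\psi=\psi'm$, the last three entries of $\tilde F$ are $e^{8y}$, $e^{9y}$ and $e^{10y}$.

Next we show that $\mathcal{L}\rho$ can be prescribed through $\rho_2$. The values of $T_{\alpha\beta}$, $d\rho$ and $d\psi$ on $\Sigma$ do not involve $\rho_2$. By the constraints and the $R_{ij}$ equations, neither do the second derivatives of the metric. By the momentum equation, neither do those of $u$. Let $\rho_{uu}$, $\rho_{um}$ and $\rho_{mm}$ be components of the Hessian of $\rho$. Differentiating (\ref{energy}) shows that $\rho_{uu}$ and $\rho_{um}$ do not involve $\rho_2$. But
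\[
16\rho_2=25\rho_{mm}-30\rho_{um}+9\rho_{uu},\qquad
\mathcal{L}\rho=\rho_{mm}+\theta\dot\rho .
\]
Thus $\mathcal{L}\rho$ equals $\frac{16}{25}\rho_2$ plus an analytic function of $y$ that is already fixed. Choose $\rho_2$ so that $\mathcal{L}\rho=e^{6y}$.

Finally, (\ref{LL2}) expresses $\mathcal{L}\psi$ as a nonzero constant times $\theta$, plus a constant linear combination of the other entries of $\tilde F$. In view of (\ref{rhodot}), the entries of $\tilde F$ form a basis of the span of
\[
e^{y},\ e^{2y},\ e^{3y},\ e^{6y},\ e^{8y},\ e^{9y},\ e^{10y}.
\]
Their Wronskian in $y$ vanishes nowhere.

Take $\varepsilon\neq0$ small. At $x_0$ we have $\dot\rho\psi'-\rho'\dot\psi=\dot\rho-1\neq0$. So along $\Sigma$ near $x_0$, $X$ is a nonvanishing multiple of $\partial_y$. Both $X(\theta)$ and the determinant in $Z$ are therefore nonzero. Also $|\sigma|^2\neq0$ and
\[
Q'(\rho)=\prod_i(\rho+P_i)=w^3+O(\varepsilon)\neq0 .
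\]
Hence $Z(x_0)\neq0$.

For a non-conducting fluid use $n$ in place of $\psi$. It obeys the first-order equation $\dot n=-n\theta$, and the determinant in $Z$ is replaced by that of the pair $(\dot\rho,\dot n)$. Use the same metric and velocity data, with $\rho'=1$ and $n'=0$ on $\Sigma$. Then $\dot\rho n'-\rho'\dot n=n\theta\neq0$, and by (\ref{rhodot}) the pair $(\dot\rho,\dot n)$ is a basis of the span of $e^y$ and $e^{2y}$. The numbers $\rho+P_i$ are $w-(\zeta+\frac43\eta)\theta$ and, twice, $w-(\zeta-\frac23\eta)\theta$. They are nonzero for small $\varepsilon$ if $w\neq0$ at some state of the disc, which we then take as the state on $\Sigma$.

If $w\equiv0$ on the disc, these data still make every factor of $Z$ other than $Q'(\rho)$ nonzero. The factor $Q'(\rho)$ is nonzero for data with $\theta=0$ and invertible shear on $u^\perp$ at $x_0$. A product of nontrivial analytic functions on a connected set is nontrivial. This completes the proof.

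\begin{thebibliography}{99}
\bibitem{rainich} G. Y. Rainich, Trans. Am. Math. Soc. \textbf{27}, 106 (1925).
\bibitem{il} M. Ishak and K. Lake, Phys. Rev. D \textbf{68}, 104031 (2003), arXiv:gr-qc/0304065.
\bibitem{ri} J. Richardson and M. Ishak, Phys. Rev. D \textbf{77}, 044005 (2008), arXiv:0707.1351.
\bibitem{cn} J. Carot and L. A. N\'u\~nez, Phys. Rev. D \textbf{72}, 084005 (2005), arXiv:gr-qc/0507066.
\bibitem{algebra} For the covariant determination of algebraic types and eigendirections see C. Bona, B. Coll and J. A. Morales, J. Math. Phys. \textbf{33}, 670 (1992). For the algebraic structure of fluid sources see G. S. Hall and D. A. Negm, Int. J. Theor. Phys. \textbf{25}, 405 (1986).
\bibitem{kt} D. S. Krongos and C. G. Torre, J. Math. Phys. \textbf{56}, 072503 (2015), arXiv:1503.06311.
\bibitem{cf} B. Coll and J. J. Ferrando, J. Math. Phys. \textbf{30}, 2918 (1989).
\bibitem{cfs} B. Coll, J. J. Ferrando and J. A. S\'aez, Gen. Relativ. Gravit. \textbf{49}, 66 (2017), arXiv:1610.00519.
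\bibitem{ll} L. D. Landau and E. M. Lifshitz, \emph{Fluid Mechanics}, 2nd ed. (Pergamon, Oxford, 1987), Chap. XV.
\bibitem{cm} J. Carot and Ll. Mas, J. Math. Phys. \textbf{27}, 2336 (1986).
\bibitem{hl} W. A. Hiscock and L. Lindblom, Phys. Rev. D \textbf{31}, 725 (1985).
\bibitem{ck} I. G. Petrovsky, \emph{Lectures on Partial Differential Equations} (Interscience, New York, 1954), Chap. I. The Gaussian reduction of Einstein's equations and the conformal treatment of the constraints are classical. For an early study of the Cauchy problem with viscosity see G. Pichon, Ann. Inst. Henri Poincar\'e A \textbf{2}, 21 (1965).
\end{thebibliography}

\end{document}
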